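\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Strong approximation on discrete point processes]
{Polylogarithmic strong approximation for simple random walk on discrete point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, Strong approximation, Discrete point process}
\subjclass[2020]{Primary 60F17; Secondary 60K37}

\begin{abstract}
We study the walk on a random subset of $\Z^d$, $d\ge2$, that jumps to the nearest point in a uniformly chosen coordinate direction. The point process is stationary and mixes at a stretched exponential rate, which includes the finitely dependent case. We show that, for almost every configuration, the first $n$ steps can be coupled with a Brownian motion with error at most a power of $\log n$. The quenched invariance principle therefore holds at the optimal rate $n^{-1/2}$, up to logarithms. Examples show that a logarithm is needed, and that the result fails under slower mixing and in dimension one.
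\end{abstract}
\maketitle

\section{Introduction}

Quenched invariance principles are known for many reversible walks in random media. See \cite{SS,BB,BP} for percolation clusters and random conductances, and \cite{BCKW} for conductances with long jumps. The speed of convergence is less well understood. For independent steps with exponential moments, Koml\'os, Major and Tusn\'ady \cite{KMT} coupled the walk with a Brownian motion with error $O(\log n)$; the multidimensional version is in \cite{Za}. For random conductances, Berry--Esseen bounds at a fixed time were proved in \cite{Mo,AN}. On percolation clusters, Dario and Gu \cite{DG} obtained a local limit theorem with rate $t^{-1/2+\delta}$ and raised the question of an analogue of \cite{KMT}. Gu, Su and Xu \cite{GSX} then coupled the paths with mean error $n^{1/3+o(1)}$.

The simple random walk on a discrete point process was introduced by Berger and Rosenthal \cite{BR}, who proved a quenched central limit theorem. Kubota \cite{Ku} proved the quenched invariance principle for stationary, finitely dependent point processes. Neither result has a rate. The quantitative results above do not cover this model, in which jumps are unbounded, edges cross, and the environment need not be a product measure. Our aim is to weaken the hypothesis of Kubota's theorem and to replace its conclusion by a strong approximation that is optimal up to the power of the logarithm.

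Here is the setting. Let $\Omega=\{0,1\}^{\Z^d}$, $T_y\omega=\omega(\cdot+y)$, $\cP=\{x:\omega(x)=1\}$ and $\Omega_0=\{\omega(0)=1\}$. We consider laws $\Q$ on $\Omega$ with the following properties.
\begin{itemize}
\item[\bf(A1)] $0<\Q(\Omega_0)<1$.
\item[\bf(A2)] There are $\theta\in(0,1]$ and $c_0<\infty$ such that, if $E,E'$ depend on finite sets $A,A'$ at $\ell^\infty$-distance at least $r\ge1$, then
\[
|\Q(E\cap E')-\Q(E)\Q(E')|\le c_0|A||A'|e^{-r^\theta}.
\]
\item[\bf(A3)] $\Q$ is invariant under the shifts $T_y$.
\end{itemize}
Finite dependence, as assumed in \cite{Ku}, gives (A2) with $\theta=1$. Put $\PP=\Q(\,\cdot\mid\Omega_0)$. Join two points of $\cP$ by an edge when they are consecutive on a line parallel to a coordinate axis. Almost surely this graph is $2d$-regular. Let $(X_n)$ be the simple random walk on it, with quenched law $P^x_\omega$ and transition probabilities $p_n(x,y)$. We extend $X$ to real times by linear interpolation and set $B_n(t)=X_{nt}/\sqrt n$.

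\begin{thm}\label{main}
Let $d\ge2$ and assume {\rm(A1)--(A3)}. There are a constant $\kappa$, depending only on $d$, and a deterministic positive definite matrix $D$ such that the following hold for $\PP$-a.e.\ $\omega$.
\begin{enumerate}
\item[(i)] The walk with law $P^0_\omega$ can be coupled with a Brownian motion $B$ of covariance $D$ so that, almost surely,
\[
\sup_{t\le n}|X_t-B_t|=O\bigl((\log n)^{\kappa/\theta}\bigr).
\]
\item[(ii)] For every $T>0$, the Prokhorov distance on $C([0,T],\R^d)$ between the laws of $B_n(\cdot)$ and $B$ is $O(n^{-1/2}(\log n)^{\kappa/\theta})$.
\end{enumerate}
\end{thm}

The power $n^{-1/2}$ cannot be improved, because $B_n(1)$ lies in $n^{-1/2}\Z^d$. The next result addresses the logarithm and the hypotheses. By a Bernoulli environment we mean that the $\omega(x)$ are i.i.d.\ and (A1) holds.

\begin{thm}\label{sharp}
{\rm(i)} Let $\psi:\mathbb N\to(0,1]$ be nonincreasing. There is a law $\Q$ satisfying {\rm(A1)}, {\rm(A3)}, and {\rm(A2)} with $\psi(r)$ in place of $e^{-r^\theta}$, that has the following property. Suppose that the integers $a_n\le n^{1/30}$ satisfy $a_n/\sqrt{\log n}\to\infty$ and $\psi(3a_n)\ge n^{-1/10}$ for large $n$. Then, for a.e.\ $\omega$ and every coupling with a nondegenerate Brownian motion, almost surely
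\[
\max_{j\le n}|X_j-B_j|>a_n\quad\text{for all large }n.
\]
For Bernoulli environments this holds with $a_n=\lfloor c\log n\rfloor$, for some $c>0$.

{\rm(ii)} For a Bernoulli environment in $d=1$ and a.e.\ $\omega$, the Prokhorov distance on $C[0,1]$ from $B_n(\cdot)$ to any given nondegenerate Brownian motion exceeds $cn^{-1/4}$ infinitely often, for some $c>0$.
\end{thm}

Thus the best exponent of $\log n$ under (A2) lies between $1/\theta$ and $\kappa/\theta$. If the mixing rate only satisfies $\log(1/\psi(r))=r^{o(1)}$, no power of $\log n$ suffices in general. We do not determine the best $\kappa$. In particular, we leave open whether $O(\log n)$ is attained under finite dependence.

\medskip\noindent{\bf Comments on the proof.}
The proof in \cite{Ku} adds a sublinear corrector to the walk and applies the martingale central limit theorem. We instead prove a local limit theorem with error $t^{-1/2}$, up to logarithms, and couple the midpoints of bridges on dyadic time intervals, following the scheme of \cite{KMT}. Local limit theorems and transport of the vertex density were used for coupling in \cite{GSX}, and our use of dyadic cubes goes back to \cite{La}.

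Most of the work is to show that the heat flow of the local drift decays like $1/t$. Studying this flow is the approach of Gloria and Otto \cite{GO}. The plan of obtaining a small algebraic rate and then doubling its exponent comes from \cite{AS,AKM}. We give direct proofs of both steps for the present model. The first is spectral and uses the finite range of polynomials in the transition operator, in the spirit of \cite{Ca}. The second uses the same Duhamel formula as the local limit theorem.

\medskip\noindent{\bf Organization of the paper.}
Section 2 introduces a finite-time corrector and gives a sufficient condition for a local limit theorem. Section 3 deduces Theorem \ref{main} from this condition, verifies the condition, and proves Theorem \ref{sharp}.

We end with some notation. Let $\Lambda(x,r)=\{y:|y-x|_\infty\le r\}$, in $\Z^d$ or $\R^d$. We write $\|\cdot\|_p$ for $\ell^p$-norms, $\|\cdot\|_{L^p}$ for $L^p(\Q)$-norms, $E$ for $\Q$-expectation, and $\bar t=1+t$. On $\Z^d$, $\nabla$ is the forward difference gradient and $\dv=-\nabla^*$. On $\R^d$, $\partial^kg$ is the tensor of $k$-th derivatives. A dot is a time derivative. A random variable is \emph{$\rho$-local at $z$} if it depends only on $\omega$ in $\Lambda(z,\rho)$. Constants $c,C$ may change from line to line and never depend on the parameter $N$ below.

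\section{Corrector}

Fix a large integer $N$ and put $h=\lceil(\log N)^{4/\theta}\rceil$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. We write $a\lesssim M$ for $|a|\le h^CM$. For a random variable $Z$, we write $Z\prec M$ if there is $C$ such that
\[
\|Z\|_{L^{k\log N}}\le h^CM\qquad\text{for all }k\ge1,\ N\ge N_0(k),
\]
uniformly in the other parameters. This relation is preserved by products, by integrals, and by maxima over $N^C$ variables. It implies that $Z\lesssim M$ outside an event of negligible probability. Multiplicative constants are absorbed by $h$. Exponents of $h$ will depend only on $d$ and on the exponents in the bounds being assumed.

\subsection{A regularized environment}
Let $A$ be an event of positive probability depending on finitely many sites. Applying (A2) to translates spaced $\lfloor\sqrt r\rfloor$ apart gives
\begin{equation}\label{trial}
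\Q(T_{ke_i}\omega\notin A\text{ for all }0\le k<r)\le C\exp(-cr^{\theta/2}).
\end{equation}
By (A2) we can fix $\ell$ with $\Q(\omega(0)=\omega(ae_j)=1)>0$ for all $j$ and $a\in\{\ell,\ell+1\}$. Call a site $z$ \emph{$r$-good} for a configuration if
\begin{itemize}
\item each segment $\{z+ke_i:0\le k<r\}$ contains a point, and
\item for each $j\ge2$ and $a\in\{\ell,\ell+1\}$ there is $0\le k<r$ such that $z+ke_1$ and $z+ke_1+ae_j$ are both points.
\end{itemize}
Obtain $\eta$ from $\omega$ by filling $\Lambda(z,\ell+1)$ with points whenever $z$ is not $h$-good. Adding points preserves goodness, so every site is $h$-good for $\eta$. The field $\eta$ is stationary and $2h$-local. By \eqref{trial}, $\eta=\omega$ on $\Lambda(0,N^3)$ outside an event of negligible probability.

Let $V=\{\eta=1\}$ and $\varrho=E\eta(0)$. In this section we work on the graph $V$, whose edges have length at most $h$. Let $P$ be its transition operator and $\cL=P-I$. Put $\langle f,g\rangle=\sum_Vfg$ and $|df|^2(x)=\sum_{y\sim x}(f(y)-f(x))^2$.

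Let $\pi(z)$ be the first point of $V$ among $z,z+e_1,\dots$, and extend functions on $V$ to $\Z^d$ by $\tilde f=f\circ\pi$. Let $\mathsf r(z)\le h$ be the least $r$ such that all sites of $\Lambda(z,1)$ are $r$-good for $\eta$. By \eqref{trial}, its moments are bounded uniformly in $N$. For $j\ge2$, the $e_1$-lines through $z$ and $z+e_j$ are both linked to the one through $z+(\ell+1)e_j$. Hence, for every $j$, the points $\pi(z)$ and $\pi(z+e_j)$ are joined by a path in $\Lambda(z,C\mathsf r(z))$, and
\begin{equation}\label{ext}
|\nabla\tilde f(z)|\le C\sum_{x\in V\cap\Lambda(z,C\mathsf r(z))}|df|(x).
\end{equation}
The same argument shows that $\cP$ is a.s.\ connected. Each lattice edge $[z,z+e_i]$ is covered by exactly one edge $[x,y]$ of $V$ with $x_i<y_i$. Setting $J[f]_i(z)=(f(y)-f(x))/(2d)$, we have
\begin{equation}\label{flux}
\eta\,\cL f=\dv J[f].
\end{equation}

As observed in \cite{BR}, every axis-parallel line meeting a finite set $A\subset V$ contains an edge leaving $A$. By the Loomis--Whitney inequality, at least $|A|^{(d-1)/d}$ edges leave $A$. This isoperimetric inequality implies that the kernel $q_t$ of $e^{t\cL}$ satisfies $q_t(x,y)\le C\bar t^{-d/2}$; see \cite{Ba}. Spectral calculus then gives, for $v_t=q_t(x,\cdot)$,
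\begin{equation}\label{hk2}
\|v_t\|_2+\bar t^{1/2}\|dv_t\|_2+\bar t\,\|\cL v_t\|_2\le C\bar t^{-d/4}.
\end{equation}
The Carne--Varopoulos bound \cite{Ca} reads
\begin{equation}\label{cv}
P^k(x,y)\le2\exp\bigl(-|x-y|^2/(2kh^2)\bigr).
\end{equation}
So, up to time $t\le N$, the continuous-time walk stays in $\Lambda(x,h^3\bar t^{1/2})$ except with negligible probability. With \eqref{ext} and \eqref{hk2}, this gives
\begin{equation}\label{hk1}
\|\nabla\tilde v_t\|_2\lesssim\bar t^{-d/4-1/2},\qquad
\|\nabla\tilde v_t\|_1\lesssim\bar t^{-1/2},\qquad
\|\cL v_t\|_1\lesssim\bar t^{-1}.
\end{equation}

\subsection{Spatial averages}
\begin{lem}\label{moment}
Let $Z_i$ be bounded by $K$ and $\rho$-local at sites with mutual $\ell^\infty$-distances at least $2\rho+s$, where $\rho,s\ge1$. For even $p$ and deterministic weights $a_i$,
\[
\Bigl\|\sum a_i(Z_i-EZ_i)\Bigr\|_{L^p}
\le C\sqrt p\,\|a\|_2\sup_i\|Z_i\|_{L^p}
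+CK\|a\|_1\bigl(\rho^{2d}e^{-s^\theta}\bigr)^{1/p}.
\]
\end{lem}
\begin{proof}
Expand the $p$-th power. By (A2), each mixed moment differs from that of independent copies by at most $Cp^2(2K)^p\rho^{2d}e^{-s^\theta}$. For independent copies use the Marcinkiewicz--Zygmund inequality.
\end{proof}

We mostly use the following consequence. Let $Z_z\prec M$, $z\in r\Z^d$, be bounded by $N^C$ and $\rho$-local at $z$ up to a negligible uniform error. Suppose that $r\vee h\le\rho\le N^C$, $M\ge N^{-C}$ and $\|a\|_1\le N^C\|a\|_2$. Splitting $r\Z^d$ into $C(\rho/r)^d$ sublattices gives
\begin{equation}\label{conc}
\sum a_z(Z_z-EZ_z)\prec(\rho/r)^{d/2}\|a\|_2M.
\end{equation}
In particular, for a cube $\square$ of side $r\le N^3$,
\begin{equation}\label{dens}
\sum_{\square}(\eta-\varrho)\prec r^{d/2}\le r^{d-1}.
\end{equation}

Let $S_rF(z)$ be the average of $F$ over $z+\{0,\dots,r-1\}^d$, where $r$ is dyadic. Then $S_{2r}F$ is the average of the translates of $S_rF$ by $\{0,r\}^d$. Telescoping along lattice segments gives $S_rF-S_{2r}F=\dv(\mathsf k_r*S_rF)$. Here $\mathsf k_r$ is a bounded vector-valued kernel, supported on at most $d2^d$ segments of length $r$ in $\Lambda(0,r)$. Thus, for dyadic $R$,
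\begin{equation}\label{dyad}
F=S_RF+\dv\sum_{r<R}\mathsf k_r*S_rF .
\end{equation}
Suppose that $|\sum_\square F|\le Kr^{d-1}$ for all cubes of dyadic side $r\le R$ within distance $R$ of the support of $f$. Summation by parts in \eqref{dyad} yields
\begin{equation}\label{cubes}
\Bigl|\sum fF\Bigr|\le CK\bigl(\|\nabla f\|_1\log 2R+R^{-1}\|f\|_1\bigr).
\end{equation}

\subsection{The finite-time corrector}
Let $b=\cL\,\id$ be the local drift, and define
\begin{gather*}
u_t=e^{t\cL}b,\qquad \chi_t=\int_0^tu_s\,ds,\\
A_t(x)=\frac1{2d}\sum_{y\sim x}(y-x)\otimes\bigl(y-x+2\chi_t(y)\bigr).
\end{gather*}
These are stationary fields, which we set to zero off $V$. We call $\chi_t$ the \emph{corrector} at time $t$. It satisfies $\cL(\id+\chi_t)=u_t$. Also $|u_t|\le h$, and for $t\le N$ the field $u_t$ is $Ch^3\bar t^{1/2}$-local up to a negligible error, by \eqref{cv}.

Let $\bE$ denote expectation under $\Q(\,\cdot\mid\eta(0)=1)$ and the walk on $V$. The shifts to the $2d$ neighbours of the origin preserve this conditioned law, so $P$ is self-adjoint on its $L^2$ space. For $D_t=\bE A_t(0)$, reversibility gives
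\begin{equation}\label{Dt}
\begin{split}
D_t&=\bE[X_1^{\otimes2}]-2\int_0^t\bE[u_{s/2}(0)^{\otimes2}]\,ds,\\
D_{2t}&=\bE\bigl[(X_1+\chi_t(X_1)-\chi_t(0))^{\otimes2}\bigr].
\end{split}
\end{equation}
The second formula follows from the first by differentiation. Given the direction of the first step, $\chi_t(X_1)-\chi_t(0)$ has mean zero. Jensen's inequality therefore gives $I/d\le D_t\le CI$. We put $\Sigma=D_N$ and let $\varphi_t$ be the centred Gaussian density of covariance $t\Sigma$.

These objects depend very little on $N$:
\begin{equation}\label{compare}
\parbox{0.85\textwidth}{If $t\le N'\le N$, the variables $u_t(0)$ built with $N$ and $N'$ differ in $L^2$ by $O(N'^{-k})$ for every $k$, and so do the matrices $D_t$.}
\end{equation}
Indeed, outside an event of such probability both environments equal $\omega$ on $\Lambda(0,N'^3)$, and then the values $P^jb(0)$, $j\le2N'$, agree. Moreover, $P^jb$ is uniformly bounded in $L^4$, and the Poisson weight of $j>2N'$ is exponentially small.

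For $\alpha\in(0,1]$ consider the condition
\begin{itemize}
\item[\bf(H$_\alpha$)] $u_t(0)\prec U_t:=\bar t^{-(1+\alpha)/2}$ for $0\le t\le N$.
\end{itemize}
It implies $\chi_t(0)\prec K_t:=\bar t^{(1-\alpha)/2}$ and, by \eqref{Dt}, $D_t-\Sigma\lesssim\bar t^{-\alpha}$.

\begin{lem}\label{fluxlem}
Assume {\rm(H$_\alpha$)}. For $s\le N$ and a cube $\square$ of dyadic side $r\le\bar s^{1/2}$,
\[
\sum_{\square\cap V}|du_s|\prec r^{d-1}U_s,\qquad
\sum_{\square\cap V}(A_s-\Sigma)\prec r^{d-1}K_s.
\]
\end{lem}
\begin{proof}
By \eqref{hk1}, $\cL u_s(x)=\langle\cL q_{s/2}(x,\cdot),u_{s/2}\rangle\prec U_s/\bar s$. Let $\zeta$ be a $1/r$-Lipschitz cutoff equal to one on the $h$-neighbourhood of $\square$. For each component $u$ of $u_s$,
\[
\langle\zeta u,-\cL(\zeta u)\rangle
=\langle\zeta^2u,-\cL u\rangle
+\frac1{4d}\sum_x\sum_{y\sim x}u(x)u(y)(\zeta(x)-\zeta(y))^2 .
\]
Hence $\sum_{\square\cap V}|du_s|^2\prec r^{d-2}U_s^2$. The first bound follows by Cauchy--Schwarz.

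For the second bound, let $\tau\le s$ and note that $\dot A_\tau(x)=d^{-1}\sum_{y\sim x}(y-x)\otimes u_\tau(y)$. In the sum over $x\in\square$, the two orientations of an interior edge combine to $(y-x)\otimes(u_\tau(y)-u_\tau(x))$. At most $2dr^{d-1}$ edges leave $\square$. So $\sum_\square\dot A_\tau\prec r^{d-1}U_\tau$ when $r\le\bar\tau^{1/2}$.

If $r>\bar\tau^{1/2}$, split $\square$ into cubes of dyadic side $r'\in(\bar\tau^{1/2}/2,\bar\tau^{1/2}]$ and apply \eqref{conc} to the sums over them. The centred sum over $\square$ is $\prec(r/r')^{d/2}r'^{\,d-1}U_\tau\le r^{d-1}U_\tau$, since $d\ge2$. In both cases,
\[
\sum_\square(\dot A_\tau-\varrho\dot D_\tau)\prec r^{d-1}U_\tau .
\]
Now write
\[
\eta(A_s-\Sigma)=(A_0-\varrho D_0)+\int_0^s(\dot A_\tau-\varrho\dot D_\tau)\,d\tau
+\varrho(D_s-\Sigma)-(\eta-\varrho)\Sigma
\]
and sum over $\square$. The first and last terms are $\prec r^{d/2}$ by \eqref{conc}. The second is $\prec r^{d-1}K_s$. The third is $\lesssim r^d\bar s^{-\alpha}\le r^{d-1}K_s$.
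\end{proof}

Put $[g]_k(z)=\sup_{\Lambda(z,h)}|\partial^kg|$. In the next lemma, $v_s$ solves $\dot v=\cL v$ on $V$, and $g_s$ solves $\dot g=-\frac12\Sigma:\partial^2g$ on $\R^d$. We assume that one of them is summable and the other bounded, including three derivatives in the case of $g$.

\begin{lem}\label{duhamel}
Assume {\rm(H$_\alpha$)} and fix $x\in\Z^d$. There are random variables $\cK_s\prec K_s$, $s\le N$, such that for all $v$ and $g$ as above,
\[
\Bigl|\frac d{ds}\langle v_s,g_s+\chi_s\cdot\partial g_s\rangle-2\langle v_s,u_s\cdot\partial g_s\rangle\Bigr|
\le\cK_s\sum_{\Z^d}\Theta_s+N^C\sum_{\Lambda(x,N^2)^c}\Theta_s,
\]
where $\Theta_s=|\nabla\tilde v_s|\,[g_s]_2+|\tilde v_s|\bigl(\bar s^{-1/2}[g_s]_2+[g_s]_3\bigr)$.
\end{lem}
\begin{proof}
The increment of $g+\chi\cdot\partial g$ along an edge from $z$ to $y$ is
\[
g(y)-g(z)+(\chi(y)-\chi(z))\cdot\partial g(z)+\chi(y)\cdot(\partial g(y)-\partial g(z)).
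\]
Taylor's formula and the equation for $g$ give
\[
\Bigl(\frac d{ds}+\cL\Bigr)(g_s+\chi_s\cdot\partial g_s)
=2u_s\cdot\partial g_s+\tfrac12(A_s-\Sigma):\partial^2g_s+\mathcal R_s,
\]
with $\mathcal R_s(z)\lesssim(1+\max_{\Lambda(z,h)}|\chi_s|)[g_s]_3(z)$. Pair this identity with $v_s$. For the middle term, apply \eqref{dyad} and \eqref{cubes} with
\[
F=\eta(A_s-\Sigma),\qquad f=\tilde v_s\partial^2g_s,\qquad R\in(\bar s^{1/2}/2,\bar s^{1/2}].
\]
Near $\Lambda(x,N^2)$ use Lemma \ref{fluxlem}, taking a maximum over polynomially many cubes. Elsewhere use that all fields are bounded by $N^C$.
\end{proof}

The tail sum in Lemma \ref{duhamel} will be negligible in both applications, and we omit it. We can now prove the local limit theorem.

\begin{prop}\label{llt}
Assume {\rm(H$_\alpha$)}. Uniformly in $x,y\in\Z^d$ and $2\le t\le N$,
\[
\eta(x)\eta(y)\bigl(q_t(x,y)-\varrho^{-1}\varphi_t(y-x)\bigr)\prec t^{-(d+\alpha)/2}.
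\]
\end{prop}
\begin{proof}
For $f\in\ell^2(\Z^d)$ put $\bar P_\sigma f(x)=\int\varphi_\sigma(x-w)f(\lfloor w\rfloor)\,dw$. We claim that for $x\in V$ and $1\le t\le N$ there is $\cK\prec K_t$ such that, for all $f$,
\begin{equation}\label{weak}
|e^{t\cL}f(x)-\bar P_{t+1}f(x)|\le\cK a,\qquad a:=t^{-d/4}\|\nabla f\|_2 .
\end{equation}
Take $v_s=q_s(x,\cdot)$ and $g_s=\bar P_\sigma f$, where $\sigma=t+1-s$. By Young's inequality, for $k=1,2,3$,
\[
\|[g_s]_k\|_2+\sigma^{d/4}\|[g_s]_k\|_\infty\lesssim\sigma^{-(k-1)/2}\|\nabla f\|_2 .
\]
Use the $\ell^1$--$\ell^\infty$ pairing for $s\le t/2$ and the $\ell^2$ pairing for $s>t/2$. Then \eqref{hk2} and \eqref{hk1} give
\[
\sum\tilde v_s[g_s]_k\lesssim\sigma^{-(k-1)/2}a,\qquad
\sum|\nabla\tilde v_s|[g_s]_2\lesssim(\bar s\sigma)^{-1/2}a .
\]
So $\int_0^t\sum\Theta_s\,ds\lesssim a$. The terms $\langle v_s,u_s\cdot\partial g_s\rangle$ contribute at most $a$ times a variable that is $\prec\int_0^tU_s\,ds\lesssim K_t$. At $s=0$ the pairing in Lemma \ref{duhamel} equals $\bar P_{t+1}f(x)$. At $s=t$ it differs from $e^{t\cL}f(x)$ by at most $a$ times a variable that is $\prec K_t$, because $\|\bar P_1f-f\|_2\le C\|\nabla f\|_2$ and $\chi_t\prec K_t$. This proves \eqref{weak}.

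Let $1\le t\le N/2$, $f=\widetilde{q_t(y,\cdot)}$ and $k=\varphi_t(x-\cdot)$. Both $\|\nabla f\|_2$ and $\|\nabla k\|_2$ are $\lesssim t^{-d/4-1/2}$. Write $\approx$ for equality up to an error $\prec t^{-(d+\alpha)/2}$. Then
\[
q_{2t}(x,y)=e^{t\cL}f(x)\approx\sum_{\Z^d}fk
\approx\varrho^{-1}\sum_Vfk=\varrho^{-1}e^{t\cL}k(y)\approx\varrho^{-1}\varphi_{2t}(y-x).
\]
The first and last approximations use \eqref{weak} and the smoothness of $\varphi_t$. The middle one uses \eqref{dens} and \eqref{cubes} with $R\asymp\sqrt t$, together with $\|\nabla(fk)\|_1+t^{-1/2}\|fk\|_1\lesssim t^{-(d+1)/2}$.
\end{proof}

\section{Proof of main result}

We first prove Theorem \ref{main} supposing that (H$_1$) holds with an exponent of $h$ depending only on $d$. This is verified afterwards, in Proposition \ref{H1}.

\subsection{Construction of the coupling}
Let $N$ run through the powers of two. By \eqref{compare} and (H$_1$), the matrices $\Sigma$ for $N$ and $2N$ differ by $\lesssim1/N$. They converge to a matrix $D\ge I/d$, and $\Sigma-D\lesssim1/N$. Proposition \ref{llt} thus remains true with $D$ in place of $\Sigma$. In this subsection $\varphi_t$ has covariance $tD$.

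We must allow for periodicity. If $\cP$ a.s.\ has no odd cycle, let $\cS$ be the bipartite class of the origin and put $m_*=2/\varrho$. Otherwise let $\cS=\cP$ and $m_*=1/\varrho$. Set $m=m_*1_\cS$.

\begin{lem}\label{good}
Outside an event of negligible $\PP$-probability, $\omega=\eta$ on $\Lambda(0,N^3)$ and the following hold. For Lipschitz $f$ supported in $\Lambda(0,N^2)$,
\begin{equation}\label{equi}
\int\bigl(m(\lfloor w\rfloor)-1\bigr)f(w)\,dw\lesssim\int|\partial f| .
\end{equation}
For even $t\in[2,N]$ and $x,y\in\cS\cap\Lambda(0,N^2)$,
\begin{equation}\label{dllt}
p_t(x,y)-m_*\varphi_t(y-x)\lesssim t^{-(d+1)/2}.
\end{equation}
\end{lem}
\begin{proof}
In the bipartite case the two classes alternate along each line, so their counts in a cube of side $r$ differ by at most $r^{d-1}$. In either case \eqref{dens} gives $\sum_\square(m-1)\lesssim r^{d-1}$ for all cubes in $\Lambda(0,N^3)$. Apply \eqref{cubes}, with $R=N^2$, to the averages of $f$ over unit cubes. Since $\int|f|\le CN^2\int|\partial f|$, we get \eqref{equi}.

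Let $P_0$ be the transition operator killed outside $\Lambda(0,N^3/2)$. Then $p_t(x,y)=P_0^t(x,y)$, and $q_t(x,y)$ differs negligibly from the kernel of $e^{t(P_0-I)}$. For $\lambda\in[-1,1]$,
\[
|\lambda^t1_{\lambda>0}-e^{t(\lambda-1)}|\le Ct^{-1}e^{t(\lambda-1)/2}.
\]
By the spectral theorem and the bound on $q_{t/2}$, the positive spectrum contributes $q_t(x,y)+O(t^{-1-d/2})$ to $p_t(x,y)$. In the bipartite case, multiplication by the $\pm1$ colouring conjugates $P_0$ to $-P_0$. The negative spectrum then contributes the same amount.

In the other case, some fixed odd cycle occurs with positive probability. By \eqref{trial} we may assume that every site of $\Lambda(0,N^3)$ is within distance $Ch$ of a translate of it. The paths behind \eqref{ext} then give each $z\in\cP\cap\Lambda(0,N^3/2)$ an odd closed walk through $z$, of length at most $h^C$, inside $\Lambda(z,Ch)$. The alternating sum of $f(w)+f(w')$ over its edges equals $2f(z)$. Hence, for $f$ supported in $\Lambda(0,N^3/2)$,
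\[
\|f\|_2^2\lesssim\sum_{w\sim w'}(f(w)+f(w'))^2=C\langle f,(I+P_0)f\rangle .
\]
The negative spectrum thus contributes at most $(1-h^{-C})^t\lesssim t^{-(d+1)/2}$. Proposition \ref{llt} now gives \eqref{dllt}.
\end{proof}

Fix $\omega$ as in Lemma \ref{good}. Bridges require a multiplicative error bound, which we obtain by exponential tilting.

\begin{lem}\label{rel}
There is $C_*$ such that, for dyadic $n\in[h^{C_*},N]$ and $x,y\in\cS\cap\Lambda(0,N^2/2)$ with $|y-x|\le h^5\sqrt n$,
\[
p_n(x,y)=m_*\varphi_n(y-x)\bigl(1+O(h^Cn^{-1/2})\bigr).
\]
\end{lem}
\begin{proof}
Choose a dyadic $M\in[h^{16},2h^{16})$, and put $t=n/M$ and $\xi=D^{-1}(y-x)/n$. Define
\[
\hat p(z,z')=p_t(z,z')e^{\xi\cdot(z'-z)-t\xi\cdot D\xi/2},\qquad
\hat\varphi_s(w)=\varphi_s(w-sD\xi).
\]
Thus $\hat\varphi$ is the same tilt of $\varphi$. Let $\Delta(z,z')=\hat p(z,z')-m_*\hat\varphi_t(z'-z)$ for $z\in\cS$ and $z'\in\cS\cap\Lambda(y,nh)$.

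We have $|\xi|h^2\sqrt t\le1$. So the tilting factor is bounded when $|z'-z|\le h^2\sqrt t$, and there \eqref{dllt} applies. Beyond this distance both terms of $\Delta$ have negligible total mass, by \eqref{cv}. With $\varepsilon=h^Ct^{-1/2}$ we obtain
\[
|\Delta(z,z')|\le\varepsilon t^{-d/2},\qquad\sum_{z\in\cS}|\Delta(z,z')|\le\varepsilon .
\]
By \eqref{equi}, after discarding Gaussian tails, we have for $1\le j<M$
\begin{align*}
\sum_zm(z)\hat\varphi_t(z'-z)&=1+O(\varepsilon),\\
\sum_zm(z)\hat\varphi_{jt}(z-x)\hat\varphi_t(z'-z)&=\hat\varphi_{(j+1)t}(z'-x)+O(\varepsilon t^{-d/2}).
\end{align*}
Let $\delta_j$ be the maximum of $|\hat p^{\,j}(x,z')-m_*\hat\varphi_{jt}(z'-x)|$ over $z'\in\cS\cap\Lambda(y,(M-j)th)$. Since $\hat p$ has range $th$, these estimates give $\delta_1\le\varepsilon t^{-d/2}$ and
\[
\delta_{j+1}\le(1+C\varepsilon)\delta_j+C\varepsilon t^{-d/2}.
\]
Choose $C_*$ so that $M\varepsilon\le1$. Then $\delta_M\le CM\varepsilon t^{-d/2}$. Finally, $\hat\varphi_n(y-x)=\varphi_n(0)\ge cn^{-d/2}$, and the tilt cancels in the ratio $\hat p^M(x,y)/\hat\varphi_n(y-x)$.
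\end{proof}

\begin{lem}\label{mid}
Let $t\in[h^{C_*},N/2]$ be dyadic, and let $x,y\in\cS\cap\Lambda(0,N^2/4)$ satisfy $|x-y|\le h^2\sqrt{2t}$. The law $p_t(x,\cdot)p_t(\cdot,y)/p_{2t}(x,y)$ can be coupled with the Gaussian law of mean $(x+y)/2$ and covariance $tD/2$ so that the distance is $\lesssim1$ except with negligible probability. The same holds for $p_N(x,\cdot)$ and the Gaussian law of mean $x$ and covariance $ND$.
\end{lem}
\begin{proof}
We treat the bridge; the other case is identical. Let $\nu$ be the Gaussian law and $\phi$ its density. Let $\mu$ be the discrete law after adding an independent uniform variable in $[0,1)^d$. By Lemma \ref{rel}, within distance $h^4\sqrt t$ of the midpoint, $\mu$ has density
\[
m(\lfloor w\rfloor)\phi(w)\bigl(1+O(h^Ct^{-1/2})\bigr).
\]
Beyond half that distance, $\mu$ and $\nu$ have mass at most $e^{-ch^6}$. For $\mu$ this follows from \eqref{cv} and $p_{2t}(x,y)\ge e^{-Ch^4}$.

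Let $f:\R^d\to[0,1]$ be Lipschitz, and let $\zeta$ be a $t^{-1/2}$-Lipschitz cutoff between these two balls. Apply \eqref{equi} to $(f-\nu(f))\phi\zeta$. On the larger ball $|\partial\phi|\lesssim t^{-1/2}\phi$. With $\delta=e^{-h}$ we obtain
\[
|\mu(f)-\nu(f)|\le h^C\nu\bigl(|\partial f|+t^{-1/2}|f-\nu(f)|\bigr)+\delta
\le K\nu(|\partial f|)+\delta,
\]
where $K=h^{C'}$. The last step is the Gaussian inequality $\nu(|f-\nu(f)|)\le C\sqrt t\,\nu(|\partial f|)$ from \cite{Pi}.

For a closed set $A$, take $f=(1-\delta e^{\operatorname{dist}(\cdot,A)/K})_+$. Then $f=1-\delta$ on $A$. Almost everywhere, $f+K|\partial f|$ is at most the indicator of the closed $Kh$-neighbourhood $A^{Kh}$. Therefore $\mu(A)\le\nu(A^{Kh})+2\delta$ for all closed $A$. By Strassen's theorem \cite{St}, this implies that there is a coupling in which the distance exceeds $Kh$ with probability at most $2\delta$.
\end{proof}

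\begin{proof}[Proof of Theorem \ref{main}]
Start the walk and the Brownian motion at a point $x\in\cS\cap\Lambda(0,Nh)$. The walk stays in $\Lambda(0,2Nh)$ up to time $N$. Couple $X_N$ and $B_N$ by Lemma \ref{mid}.

Suppose that both processes have been sampled at the multiples of $2t$, with $t\ge h^{C_*}$ dyadic. For each interval $[a,a+2t]$, sample $X_{a+t}$ from its bridge law, jointly with a centred Gaussian vector $\xi$ of covariance $tD/2$. If $|X_{a+2t}-X_a|\le h^2\sqrt{2t}$, use Lemma \ref{mid} to couple $X_{a+t}$ with $\frac12(X_a+X_{a+2t})+\xi$. Otherwise sample them independently. Put
\[
B_{a+t}=\tfrac12(B_a+B_{a+2t})+\xi .
\]
At the last level, fill in both paths with independent bridges. The Markov property shows that $X$ is the random walk. Each $\xi$ has the stated Gaussian law conditionally on all earlier samples, so $B$ is a Brownian motion by L\'evy's construction.

By \eqref{cv} and a union bound, all these couplings succeed except with negligible probability. The error at a midpoint is then at most the average of the errors at the endpoints plus $h^C$. There are at most $\log_2N$ levels. On the final intervals both paths oscillate by $\lesssim1$, again except with negligible probability. Hence
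\begin{equation}\label{block}
\sup_{t\le N}|X_t-B_t|\le h^C\quad\text{except with negligible probability.}
\end{equation}

By Borel--Cantelli, a.e.\ $\omega$ satisfies Lemma \ref{good} for all large dyadic $N$. Taking $x=0$ and $N\in[nT,2nT)$ in \eqref{block} proves (ii). For (i), use \eqref{block} on each interval $[N,2N]$ with large $N$, conditionally on the past. This is possible because $X_N\in\cS\cap\Lambda(0,Nh)$. Use the independent coupling on the initial interval. The Brownian increments are independent of the past, so they concatenate to a Brownian motion. By Borel--Cantelli only finitely many intervals fail, and summing the errors proves (i).
\end{proof}

\subsection{Decay of the local drift}
We return to the graph $V$ and the notation of Section 2. The first step shows that (H$_\alpha$) improves itself.

\begin{prop}\label{double}
Condition {\rm(H$_\alpha$)} implies {\rm(H$_{\min(1,2\alpha)}$)}.
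\end{prop}
\begin{proof}
Let $4\le t\le N$. By Proposition \ref{llt} and \eqref{cv}, on $\{0\in V\}$,
\[
u_t(0)-\varrho^{-1}\langle u_{t/2},\varphi_{t/2}\rangle\prec t^{-\alpha/2}U_t=t^{-1/2-\alpha}.
\]
To estimate the pairing, apply Lemma \ref{duhamel} on $[0,t/2]$, with $g_s=\varphi_{t-s}$ and with $v_s$ a component of $u_s$. There are four contributions.

\emph{Initial value.} By \eqref{flux}, $b$ is the divergence of a stationary $Ch$-local field bounded by $h$. Subtract its mean, sum by parts and use \eqref{conc}. This gives $\langle b,\varphi_t\rangle\prec t^{-1/2-d/4}\le t^{-1}$.

\emph{Final value.} We have $\langle v_{t/2},\chi_{t/2}\cdot\partial g_{t/2}\rangle\prec U_tK_tt^{-1/2}\le t^{-1/2-\alpha}$.

\emph{Quadratic term.} The field $v_su_s$ is stationary and $\prec U_s^2$. Since $\int\partial g_s=0$, we have $|\sum_{\Z^d}\partial g_s|\le C/t$. Treating the mean separately and using \eqref{conc} for the rest,
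\[
\langle v_s,u_s\cdot\partial g_s\rangle
\prec U_s^2\bigl(t^{-1}+t^{-1/2}(\bar s/t)^{d/4}\bigr)
\le Ct^{-1}\bar s^{-1/2-\alpha}.
\]

\emph{Error term.} Tile $\Z^d$ by cubes of side comparable to $\bar s^{1/2}$. Lemma \ref{fluxlem} and \eqref{ext} give $\sum\Theta_s\prec U_s\bar s^{-1/2}t^{-1}$. So $\cK_s\sum\Theta_s\prec t^{-1}\bar s^{-1/2-\alpha}$.

Integrating over $s$, we conclude that $u_t(0)\prec t^{-1}+t^{-1/2-\alpha}$.
\end{proof}

It remains to obtain some positive exponent, and here we cannot afford to lose powers of $h$. We need the following comparison of graph and Euclidean distances. The finitely dependent case is in \cite{Ku}. We use a standard renormalization, as in \cite{DRS}.

\begin{lem}\label{ball}
For every $a>0$ there is $C_1$, independent of $N$, with the following property. For $L\ge1$, the probability that some path of at most $L$ edges of $V$ starts at $0$ and leaves $\Lambda(0,C_1L)$ is at most $C_1L^{-a}$.
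\end{lem}
\begin{proof}
Give each lattice edge the weight $1/\gamma$, where $\gamma$ is the length of the edge of $\cP$ covering it. An edge of $V$ lies inside an edge of $\cP$, so its total weight is at most one. Put
\[
R_{k+1}=R_k\lfloor R_k^{1/2}\rfloor,\qquad v_{k+1}=v_k(1-12R_k/R_{k+1}).
\]
Call $x$ \emph{$k$-fast} if some lattice path from a site $y\in\Lambda(x,R_k)$ to the boundary of $\Lambda(y,R_k)$ has weight less than $v_kR_k$. Let $\pi_k$ be the probability of this event.

Cut a path witnessing that $0$ is $(k+1)$-fast at its first visits to $\ell^\infty$-distance $jR_k$ from its starting point. More than twelve pieces have weight less than $v_kR_k$. Hence two sites of $R_k\Z^d\cap\Lambda(0,3R_{k+1})$, at distance at least $10R_k$, are $k$-fast. Being $k$-fast is determined in $\Lambda(x,4R_k)$, unless an edge longer than $R_k$ meets $\Lambda(x,2R_k)$. By (A2) and \eqref{trial},
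\[
\pi_{k+1}\le CR_k^d\bigl(\pi_k^2+Ce^{-cR_k^{\theta/2}}\bigr).
\]
Fix $a'\ge4d$. Choose $R_0$ large, and then $v_0>0$ so small that $\pi_0\le R_0^{-a'}$. Induction gives $\pi_k\le R_k^{-a'}$, and $v:=\inf v_k>0$.

Let $R_k\le R<R_{k+1}$. Except with probability $CR^{d-2a'/3}$, no site of $\Lambda(0,R)$ is $k$-fast. In that case every path from $0$ to the boundary of $\Lambda(0,R)$ has weight at least $vR/2$. Take $a'$ large and $R$ a large multiple of $L$.
\end{proof}

We now work with one coordinate of $b$ and $\id$. Consider the polynomial of degree $L-1$ defined by
\[
\mathsf F_L(\cos\vartheta)=\Bigl(\frac{\sin(L\vartheta/2)}{L\sin(\vartheta/2)}\Bigr)^2 .
\]
It satisfies $\mathsf F_L(1)=1$ and, for $0<\lambda\le2$,
\begin{equation}\label{fejer}
c\,1_{L^2\lambda\le1}\le\mathsf F_L(1-\lambda)\le\min\bigl(1,2/(L^2\lambda)\bigr).
\end{equation}
Define the stationary fields
\[
\chi^L=\mathsf F_L(P)\id-\id,\qquad u^L=\mathsf F_L(P)b=b+\cL\chi^L,
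\]
extended by zero off $V$. Put $W=\mathsf r^{2d+1}$ and $L_0=h^{20(2d+1)}$. For $L\ge L_0$, the fields $\chi^L$, $u^L$ and $J=J[\id+\chi^L]$ are $L^2$-local. They are also bounded by $L^C$, since the matrix entries of $\mathsf F_L(P)$ are at most one in absolute value. Exponents of $L$ denoted by $C$ depend only on $d$.

\begin{lem}\label{field}
For $L\ge L_0$ there is a stationary, $L^C$-local vector field $G$, bounded by $L^C$, such that $u^L=\dv G$ and
\[
\|W^{1/2}G\|_{L^2}\le CL\|u^L\|_{L^2}+C/L .
\]
\end{lem}
\begin{proof}
Write $u=u^L$. By \eqref{flux}, $u=\dv J$, so $Eu=0$. Let $\Gamma(x)=E[u(0)u(x)]$. On the event that no path of at most $L$ edges from $0$ leaves $\Lambda(0,C_1L)$, the value $u(0)$ is determined by $\eta$ in this box, and so is that event. Lemma \ref{ball} and (A2) therefore give
\[
|\Gamma(x)|\le
\begin{cases}
\|u\|_{L^2}^2&\text{for all }x,\\
CL^{C}(L^{-a}+e^{-L^\theta})&\text{if }|x|_\infty>4C_1L,\\
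CL^Ce^{-(|x|_\infty/3)^\theta}&\text{if }|x|_\infty>3L^2.
\end{cases}
\]
Choosing $a=a(d)$ large, we get $\sum|x||\Gamma(x)|\le CL^{d+1}\|u\|_{L^2}^2+CL^{-2}$. Moreover $\sum\Gamma(x)=0$, because $\Gamma$ is the divergence of the summable function $x\mapsto E[u(0)J(x)]$. For a cube $\square$ of side $r$, it follows that
\[
E\Bigl(\sum_\square u\Bigr)^2=\sum_x\Gamma(x)\bigl(|\square\cap(\square+x)|-r^d\bigr)
\le Cr^{d-1}\sum_x|x||\Gamma(x)| .
\]
Use this for $r>L$, and use $\|S_ru\|_{L^2}\le\|u\|_{L^2}$ for $r\le L$. Since $(d+1)/2>1$,
\begin{equation}\label{sumr}
\sum_{r\text{ dyadic}}r\|S_ru\|_{L^2}\le CL\|u\|_{L^2}+C/L .
\end{equation}

By (A2), $\|S_R(J-EJ)\|_{L^2}\le L^CR^{-d/2}$. Choose a dyadic $R\le L^{C'}$ that makes this at most $L^{-2}$, and set
\[
G=S_R(J-EJ)+\sum_{r<R}\mathsf k_r*S_ru .
\]
Then $\dv G=u$ by \eqref{dyad}. Since $W\le h^{2d+1}\le L^{1/20}$, the first term and the terms with $r\le\sqrt L$ satisfy the required bound.

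For $r>\sqrt L$, Cauchy--Schwarz and stationarity give
\[
E\bigl[W|\mathsf k_r*S_ru|^2\bigr]\le Cr\,E\bigl[W_r(S_ru)^2\bigr],
\]
where $W_r$ is a sum of values of $W$, with bounded weights, along boundedly many segments of length $r$. The field $W$ is $Ch$-local and $EW\le C$. Split each segment into progressions of spacing $\lceil\sqrt r\rceil$ and apply Lemma \ref{moment}. For fixed even $p$,
\[
\|W_r-EW_r\|_{L^p}\le C_ph^{2d+1}r^{3/4}\le C_pr^{7/8}.
\]
So $\Q(W_r>Cr)\le C_pr^{-p/8}$. On this event we use the deterministic bounds on $W_r$ and $u$, which are polynomial in $r$. Taking $p$ large, we obtain
\[
\|W^{1/2}\,\mathsf k_r*S_ru\|_{L^2}\le Cr\|S_ru\|_{L^2}+Cr^{-2}.
\]
Summing over $r$ and using \eqref{sumr} completes the proof.
\end{proof}

\begin{prop}\label{H1}
Condition {\rm(H$_1$)} holds, with an exponent of $h$ depending only on $d$.
\end{prop}
\begin{proof}
\emph{Step 1: an algebraic rate in $L^2$.} Let $\nu$ be the spectral measure of $b$ for $-\cL$ acting on stationary fields, and let $\mu(d\lambda)=\lambda^{-1}\nu(d\lambda)$. By \eqref{Dt}, $\nu(\{0\})=0$ and $\mu$ has total mass at most $C$.

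For a square-integrable stationary field $f$, \eqref{ext} and Cauchy--Schwarz give
\[
\frac{|\nabla\tilde f(0)|^2}{W(0)}\le C\sum_{x\in V}(1+|x|)^{-d-1}|df|^2(x).
\]
Since $E[u^L\tilde f]=-E[G\cdot\nabla\tilde f]$, Lemma \ref{field} implies
\[
|\bE[u^Lf]|\le C\bigl(L\|u^L\|_{L^2}+1/L\bigr)\,\bE[-f\cL f]^{1/2}.
\]
Optimize over $f$ and use \eqref{fejer}. The result is
\begin{equation}\label{spec}
\begin{split}
\mu\bigl((0,L^{-2}]\bigr)&\le CL^2\|u^L\|_{L^2}^2+CL^{-2},\\
L^2\|u^L\|_{L^2}^2&\le C\int\min\bigl(L^2\lambda,(L^2\lambda)^{-1}\bigr)\,d\mu .
\end{split}
\end{equation}
Put $L_j=2^jL_0$, $\tau_j=\mu((L_{j+1}^{-2},L_j^{-2}])$ for $j\ge0$, and $\tau_{-1}=\mu((L_0^{-2},2])$. Then
\[
\sum_{i\ge j}\tau_i\le C\sum_{i\ge-1}4^{-|i-j|}\tau_i+C4^{-j}.
\]
Let $0<\beta\le1$ and $j_*\ge1/\beta$. Multiply by $2^{\beta j}$ and sum over $0\le j\le j_*$. With $w_i=2^{\beta\min(i,j_*)}$ we find
\[
\frac1{2\beta}\sum_{i\ge1/\beta}w_i\tau_i\le C\sum_{i\ge-1}w_i\tau_i+C,
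\]
where $C$ is independent of $\beta$ and $j_*$. Both sums are finite, and $w_i\le2$ for $i<1/\beta$. Fix $\beta$ small enough to absorb the sum on the right, and let $j_*\to\infty$. We get $\sum2^{\beta i}\tau_i\le C$. By \eqref{spec} and Lemma \ref{field},
\begin{equation}\label{alg}
E|G|^2\le C(L_0/L)^\beta\qquad\text{for }L=L_j,\ j\ge0 .
\end{equation}

\emph{Step 2: high moments.} Let $\epsilon=\epsilon(d)>0$ be small and $t\le N$. If $t^\epsilon<L_0$, the bound $|u_t|\le h$ suffices. Otherwise choose $L=L_j\in(t^\epsilon/2,t^\epsilon]$. With $v=q_t(0,\cdot)$,
\[
u_t(0)=\langle v,b\rangle=-\sum G\cdot\nabla\tilde v-\langle\cL v,\chi^L\rangle .
\]
The last term is $\lesssim L^C/t$ by \eqref{hk1}. The sum may be restricted to $\Lambda=\Lambda(0,2h^3\bar t^{1/2})$ with a negligible error. By \eqref{conc} and \eqref{alg},
\[
\sum_\Lambda|G|^2\prec t^{d/2}L^{-\beta}+L^Ct^{d/4}.
\]
Cauchy--Schwarz and \eqref{hk1} now give
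\[
u_t(0)\prec t^{-1/2}\bigl(L^{-\beta/2}+L^Ct^{-d/8}\bigr)+L^Ct^{-1}\le Ct^{-(1+\epsilon\beta)/2}.
\]
This is (H$_{\epsilon\beta}$). Finitely many applications of Proposition \ref{double} give (H$_1$), with an exponent of $h$ that may depend on $\beta$.

\emph{Step 3: a universal exponent.} For large $t\le N$, apply (H$_1$) with the parameter $N'=\lceil t\rceil$ and use \eqref{compare}. This shows that $\|u_t\|_{L^2}\le C\bar t^{-3/4}$ for all $t\le N$, with $C$ independent of $N$. Hence $\nu((0,\lambda])\le C\lambda^{3/2}$ for $\lambda\ge1/N$. By \eqref{fejer}, $\|u^L\|_{L^2}^2\le CL^{-3}$ when $L^2\le N$. Lemma \ref{field} then gives \eqref{alg} with $\beta=1$ for these $L$, which are the only ones used in Step 2. Repeating Step 2 with $\beta=1$, the number of applications of Proposition \ref{double} depends only on $d$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Lower bounds}
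\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Attach i.i.d.\ marks $R_z\in\{0,1,\dots\}$ to the sites, with $\operatorname{Prob}(R_z\ge k)=\psi(k)/(2k^2)$ for $k\ge1$. Obtain $\cP$ by deleting the sites $z+ke_1$, $0\le k<R_z$, for every $z$. Then (A1) and (A3) hold. Ignoring the deletions with $k\ge r$ changes a given $\omega(x)$ with probability at most $\psi(r)$, and it makes sets at distance $r$ independent. This gives the required mixing bound. Bernoulli environments arise from the same construction with marks in $\{0,1\}$.

Consider the successive times at which $X\cdot e_1$ reaches a strict record. At such a time, with the walk at $x$, all edges crossed so far lie in $\{z_1\le x_1\}$. The configuration in this half-space depends only on the marks in it. Under the annealed law, the marks in $\{z_1>x_1\}$ are therefore independent of the past. So the next step is longer than $3a_n$ with conditional probability at least
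\[
c\,\psi(3a_n)a_n^{-2}\ge cn^{-1/6}.
\]
In the Bernoulli case the corresponding bound is $(1-\Q(\Omega_0))^{3a_n}/(2d)$, which is at least $n^{-1/6}$ for large $n$ if $a_n=\lfloor c\log n\rfloor$ with $c$ small. Let $E_n$ be the event that $\lfloor n^{1/4}\rfloor$ records occur and that none of the first $\lfloor n^{1/4}\rfloor$ is followed by such a step. The annealed probabilities of $E_n$ are summable. Hence, for a.e.\ $\omega$, almost surely only finitely many $E_n$ occur.

Almost surely, for large $n$, the unit increments of $B$ up to time $n$ are $O(\sqrt{\log n})$, and $\max_{j<n}B_j\cdot e_1\ge n^{2/5}$. Suppose that $\max_{j\le n}|X_j-B_j|\le a_n$ for such an $n$. Then all of the first $n$ steps have length at most $3a_n$, and $\max_{j<n}X_j\cdot e_1\ge n^{1/3}$. There are thus at least $n^{1/3}/(3a_n)\ge n^{1/4}$ records before time $n$, so $E_n$ occurs. This can happen only finitely often.

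(ii) Let $x_k$ be the $k$-th point to the right of the origin, and let $n=k^2$. The rank of $X_n$ is a simple random walk on $\Z$, so
\[
P^0_\omega(X_n\le x_k)=\Phi(1)+O(1/k),
\]
where $\Phi$ is the standard normal distribution function. If $\pi_n$ is the Prokhorov distance to Brownian motion of variance $\sigma^2$, the same probability is $\Phi(x_k/(\sigma k))+O(\pi_n)$. The gaps are i.i.d.\ and geometric. By the law of the iterated logarithm, almost surely for every $\sigma>0$ we have $|x_k-\sigma k|\ge\sqrt k$ infinitely often. Along these $k$, $\pi_n\ge ck^{-1/2}=cn^{-1/4}$.
\end{proof}

\end{document}
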